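\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{covering}{Covering Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\md}{mod}

\begin{document}
\title{A Short Proof of the Rigidity of Simple Parabolic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of N.~Gao, Y.~Gao and W.~Peng that a simple parabolic map is determined, up to M\"obius conjugacy, by its dynamics on the completely invariant parabolic domain. We show that a conformal conjugacy between two such domains has a quasiconformal extension whose dilatation is bounded in terms of the first map alone. This bound forces the extension to be conformal. Apart from textbook material, the only result we rely on is the Covering Lemma of Kahn and Lyubich.
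\end{abstract}

\section{Introduction}

Let $f$ be a rational map of degree $d\ge2$, with Fatou set $F(f)$ and Julia set $J(f)$. Given a fixed attracting or parabolic Fatou domain, one may look for a canonical rational map that has the same dynamics on a completely invariant domain. Cui and Peng \cite{CP} found such models for infinitely connected attracting domains. Models for the parabolic case were proposed by N.~Gao, Y.~Gao and Peng \cite{GGP1,GGP2}. They call $f$ a \textbf{simple parabolic map} if
\begin{enumerate}
\item[(1)] $f$ has a completely invariant parabolic Fatou domain;
\item[(2)] each component of $J(f)$ with more than one point is a Jordan curve, and bounds an eventually superattracting Fatou domain with at most one postcritical point;
\item[(3)] such a curve is a quasicircle if its orbit does not meet the parabolic fixed point.
\end{enumerate}
They showed in \cite{GGP1} that every infinitely connected fixed parabolic domain has a model in this class, and in \cite{GGP2} that the model is unique. The purpose of this paper is to give a simpler proof of the uniqueness theorem.

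\begin{theorem}[Conformal rigidity]\label{main}
Let $U$ and $V$ be the completely invariant parabolic domains of simple parabolic maps $f$ and $g$. Every conformal map $h$ of $U$ onto $V$ with $h\circ f=g\circ h$ is the restriction of a M\"obius transformation, which conjugates $f$ to $g$ on $\Chat$.
\end{theorem}

We derive it from a single estimate.

\begin{theorem}[Uniform quasiconformal rigidity]\label{qc}
For each simple parabolic map $f$ there is a constant $C$ such that, for all $g$ and $h$ as above, $h$ extends to a $C$-quasiconformal conjugacy on $\Chat$ that is conformal on $F(f)$.
\end{theorem}

What matters here is that $C$ does not depend on $g$. An invariant line field would give deformations of $f$ with the same dynamics on $U$ and arbitrarily large dilatation. So the next result, which has a separate proof in \cite{GGP2}, follows in a few lines.

\begin{theorem}[Absence of invariant line fields]\label{lf}
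If $f$ is a simple parabolic map, then every $f$-invariant bounded measurable Beltrami differential supported on $J(f)$ vanishes almost everywhere.
\end{theorem}

For Cantor Julia sets, Theorem~\ref{main} goes back to Zhai \cite{Zhai} and Yin and Zhai \cite{YZ}. The proof in \cite{GGP2} extends their method, which has since been applied to polynomials with parabolic cycles \cite{GP}. That proof builds local conjugacies on thickened puzzle pieces and assembles them into a topological conjugacy. It then splits the Julia set into six parts and checks a pointwise criterion for quasiconformality on each. Finally it verifies Shen's criterion for the absence of line fields. The last two steps quote modulus and shape bounds for the nest of Kozlovski, Shen and van Strien \cite{KSS,QY,YZ}, which rest on the Covering Lemma \cite{KL}.

Our proof needs no preliminary conjugacy, no shape bound, and neither criterion. We extend $h$ into finitely many puzzle pieces and pass to a limit. Near the parabolic point and the Jordan curves, any extension of finite dilatation is good enough, because in the limit its dilatation is confined to a set of measure zero. A uniform estimate is needed only at the critical points in $J(f)$ with infinite orbit. There we replace the nest of \cite{KSS} by one obtained from a counting argument (Lemma~\ref{step}), and we prove its modulus bound in full. Cantor Julia sets and connected Julia sets are covered by the same argument.

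The closest earlier work in method is that of Peng and Tan \cite{PT}. For puzzles whose boundaries avoid the Julia set, they proved quasiconformal rigidity by combining the nest of \cite{KSS} with a lifting lemma of Avila, Kahn, Lyubich and Shen \cite{AKLS}. That lemma is our Lemma~\ref{lift}, and Section~5 is a form of the spreading argument in \cite{KSS,AKLS,PT}. The properties we require of our nest are modelled on \cite{KSS}, and the Covering Lemma is applied along the lines of \cite{KL2,KvS,QY}. Scaling a Beltrami differential is a classical device. Our contributions are the shorter nest, the treatment of the parabolic point and the Jordan curves, and the uniformity in $g$.

Section~2 sets up the puzzle. Section~3 studies extensions of $h$ into a single piece, and Section~4 controls them at the critical points. Theorem~\ref{qc} is proved in Section~5, and Theorems~\ref{lf} and~\ref{main} in Section~6. We use freely the standard facts on iteration in \cite{CG,Milnor} and on quasiconformal maps in \cite{Ahlfors,LV}. We write $\D_r=\{|z|<r\}$ and $\D=\D_1$. For a point or set $Y$, we denote by $X(Y)$ the closure of $\bigcup_{n\ge0}f^n(Y)$.

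\section{Puzzles and their partners}

In this section we construct a puzzle for $f$ and carry it over to $g$. The map $f$ is fixed from now on, and a pair $(g,h)$ as in Theorem~\ref{main} is called \textbf{admissible}. Note that $(f,\mathrm{id})$ is admissible. Put $K=\Chat\sm U$ and $\wt K=\Chat\sm V$.

\subsection{The components of $K$}

Since $U$ is completely invariant, $J(f)=\partial U$, and $f$ maps each component of $K$ onto a component. Each component is either a point or a closed Jordan disk with eventually superattracting interior. We call the latter simply \textbf{disks}. Every Fatou domain other than $U$ is the interior of a disk, so the parabolic point has one petal. We normalize both $f$ and $g$ to have the form $z+1+O(1/z)$ at the parabolic point $\infty$. Let $E_\infty$ be the component of $K$ containing $\infty$.

No critical point lies on the boundary of a disk, since that Julia component would branch there. If $E$ is a disk and $f^k(E)$ is periodic, then the only possible critical value of $f^k|_E$ is the superattracting point. This point therefore has a unique preimage in $E$, the \textbf{center} of $E$. The center of a point component is the point itself. Thus $f$ maps centers to centers, and every critical point in $K$ is a center.

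A point of $K$ is \textbf{wandering} if its component is not eventually periodic. A wandering point is a component by itself, and all other centers have finite orbits.

\begin{lemma}\label{ends}
There is a bijection $E\mapsto\wt E$ between the components of $K$ and of $\wt K$ such that $z\in U$ tends to $E$ if and only if $h(z)$ tends to $\wt E$. It takes points to points and disks to disks. The induced bijection $x\mapsto\wt x$ between centers conjugates $f$ to $g$ and preserves local degrees.
\end{lemma}

\begin{proof}
The components of $K$ are the ends of $U$, so $h$ induces the bijection, and it respects the dynamics. Take a Jordan curve in $U$ closely surrounding $f(E)$. The component of its preimage that closely surrounds $E$ covers it with degree equal to the local degree at the center of $E$. Hence $h$ preserves this degree. Finally, $E$ is a disk if and only if its orbit contains a periodic component with critical center, since periodic critical points lie in $F(f)$.
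\end{proof}

\subsection{The puzzle}

Fix a sector $S=\{|\arg(z-t_0)|<\pi/4\}$ with $t_0$ so large that $\ov S\subset U\cup\{\infty\}$ and $f(\ov S)\subset S\cup\{\infty\}$. Every compact subset of $U$ is eventually mapped into $S$. Let $W_0\Subset U$ be a connected finite union of round open disks that meets $S$. We require it to contain the critical points in $U$, and some point $z_0$ together with $f^{-1}(z_0)$. Let $W_{j+1}$ be a connected finite union of small round disks covering $f(\ov{W_j})$. If these disks are small enough, then $f(\ov{W_N})\subset S$ for some $N$. Put
\[
\Omega_0=S\cup W_0\cup\dots\cup W_N,\qquad \Omega_n=f^{-n}(\Omega_0).
\]
Then $\ov{\Omega_n}\cap U\subset\Omega_{n+1}$, $\ov{\Omega_n}\cap K=f^{-n}(\infty)$ and $\bigcup_n\Omega_n=U$. Each $\Omega_n$ is connected: by induction, every component of $\Omega_{n+1}$ maps onto $\Omega_n$, so it meets $f^{-1}(z_0)\subset\Omega_0$.

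A \textbf{piece} $P$ of depth $|P|=n$ is a component of $\Chat\sm\ov{\Omega_n}$. It is \textbf{regular} if $\partial P\subset U$. A \textbf{pullback} of $P$ is a component $Q$ of some $f^{-k}(P)$, $k\ge0$, and its degree is that of $f^k:Q\to P$. It is a piece of depth $n+k$, and it is regular if $P$ is.

Suppose that the orbit of $x$ first meets $P$ at time $s\ge0$. The component of $f^{-s}(P)$ containing $x$ is the \textbf{landing domain} of $x$ to $P$. It is the largest pullback of $P$ containing $x$. For $x\in P$, the first such time $s\ge1$ defines in the same way a \textbf{return domain} of $P$. Put $b=2d-2$ and $\delta=2^b$.

\begin{enumerate}
\item[(P1)] The pieces of depth $n$ are finitely many Jordan domains, whose closures cover $K$. If two pieces meet, the deeper one lies in the other. If $Q\subsetneq P$ and $P$ is regular, then $Q\Subset P$.
\item[(P2)] Let $E$ be a component of $K$ that is not a single point of $\bigcup_kf^{-k}(\infty)\sm\{\infty\}$. Exactly one piece $P_n(E)$ of depth $n$ has closure meeting $E$. It contains $E\sm f^{-n}(\infty)$, and $\bigcap_n\ov{P_n(E)}=E$.
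\item[(P3)] Let $F:Q\to P$ be an iterate of $f$ between pieces. If a piece $P'\subset P$ contains all critical values of $F$, then $F^{-1}(P')$ is a single piece.
\item[(P4)] If the pieces $Q,\dots,f^{s-1}(Q)$ are pairwise disjoint, then $f^s|_Q$ has degree at most $\delta$. In particular, landing domains and return domains have degree at most $\delta$.
\end{enumerate}

\begin{proof}[Verification of (P1)--(P4)]
The boundary of $\Omega_n$ consists of finitely many analytic arcs and their endpoints, and no point disconnects $\ov{\Omega_n}$. With the inclusions above, this gives (P1). In (P2), $f^n$ is locally injective at each point of $E\cap f^{-n}(\infty)$, so only one piece is adjacent to that point. The intersection of the closures is a connected subset of $K$ containing $E$, so it is $E$. Property (P3) follows from the Riemann--Hurwitz formula. For (P4), $f$ has degree $m+1\le2^m$ on a piece with $m$ critical points, counted with multiplicity, and there are $b$ of them in all. If $Q$ is a landing or return domain and $f^i(Q)\subset f^j(Q)$ with $i<j<s$, then $Q$ enters $P$ at the earlier time $s-j+i$, which is impossible.
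\end{proof}

The piece $P^*=P_0(E_\infty)$ is the only piece of depth $0$ that is not regular. We can place $\ov{P^*}$ in any neighborhood of $E_\infty$, by letting $W_0$ contain a curve closely surrounding $E_\infty$. We do this so that the following hold.
\begin{enumerate}
\item[(P5)] $P^*$ contains no critical point outside $E_\infty$, and $P^*\cap f^{-1}(P^*)=P_1(E_\infty)$.
\item[(P6)] If $c\in K$ is critical and $X(c)\cap E_\infty=\emptyset$, then $X(c)\cap P^*=\emptyset$. Hence every piece meeting $X(c)$ is regular.
\end{enumerate}
To obtain (P5), take Jordan neighborhoods $N_0,N_1$ of $E_\infty$ such that $f:N_1\to N_0$ is proper and has no critical point outside $E_\infty$. If $P^*\subset N_0\cap N_1$, then $N_1\cap f^{-1}(P^*)$ is connected, as in (P3). The puzzle is now fixed, and it depends only on $f$.

\subsection{Partners}

The pieces of depth $n$ for $g$ are the components of $\Chat\sm\ov{h(\Omega_n)}$.

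\begin{lemma}\label{partner}
The map $h$ extends to a homeomorphism $\ov{\Omega_n}\to\ov{h(\Omega_n)}$. For each piece $P$, the curve $h(\partial P)$ bounds a piece $\wt P$ for $g$, and $h|_{\partial P}$ extends quasiconformally from $P$ onto $\wt P$. The map $P\mapsto\wt P$ is a bijection that respects inclusions, the dynamics and degrees. A center $x$ lies in $P$ if and only if $\wt x$ lies in $\wt P$.
\end{lemma}

We call $\wt P$ the \textbf{partner} of $P$. An \textbf{extension on $P$} is a quasiconformal map $P\to\wt P$ with boundary values $h$.

\begin{proof}
We first show that, near each point of $\ov{\Omega_n}$, the map $h|_{\Omega_n}$ is the restriction of a quasiconformal map. Only the points of $f^{-n}(\infty)$ need attention.

The attracting Fatou coordinates $\Phi,\wt\Phi$ of $f,g$ are univalent on a right half-plane, where they have the form $z+O(\log z)$. They identify the orbit spaces of $U$ and $V$ with $\mathbb C/\mathbb Z$, so $\wt\Phi\circ h=\Phi+a$ for a constant $a$. Hence $h=\wt\Phi^{-1}(\Phi+a)$ on $S'=\ov S\cap\{\operatorname{Re}z\ge t\}$ for large $t$. Indeed, this holds near the far points of any orbit, and the identity theorem applies. So $h'\to1$ at $\infty$ in $S'$. After increasing $t$, the map $h-\mathrm{id}$ is $\frac12$-Lipschitz on the convex set $S'$. Let $\pi$ be the nearest-point projection to $S'$. Then $\phi=\mathrm{id}+(h-\mathrm{id})\circ\pi$ is a bi-Lipschitz homeomorphism of $\mathbb C$ that agrees with $h$ on $\Omega_0$ near $\infty$.

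Now let $f^n(x)=\infty$, with local degree $e$. Near $x$ the domain $\Omega_n$ consists of $e$ sectors, and $h$ takes each of them to a sector at a point of $g^{-n}(\infty)$. If $E_\infty$ is a disk, then both $f^n$ and $g^n$ are unbranched over $\infty$. Otherwise $\{x\}$ is a component of $K$, and by Lemma~\ref{ends}, $h$ takes the $e$ sectors at $x$ to the $e$ sectors at $\wt x$. It preserves their cyclic order, which can be read on a small Jordan curve in $U$ around $x$. In both cases some branch of $g^{-n}\circ\phi\circ f^n$ is a quasiconformal map near $x$ that agrees with $h$ on $\Omega_n$. Locally it maps $\Omega_n$ onto $h(\Omega_n)$, so $h$ extends to a homeomorphism of the closures.

The Jordan curve $h(\partial P)$ avoids the connected set $h(\Omega_n)$, so its other side is a piece $\wt P$. The local quasiconformal maps send the side $P$ to the side $\wt P$. Thus, after uniformizing $P$ and $\wt P$, the boundary map is locally quasisymmetric. It is then quasisymmetric and has a quasiconformal extension.

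Every component of $P\cap U$ has a boundary point in $\partial P\cap U$, so $h(P\cap U)\subset\wt P$. Distinct pieces have distinct boundaries, and every piece for $g$ meets $V$. Hence $P\mapsto\wt P$ is bijective and $h(P\cap U)=\wt P\cap V$. The remaining statements follow from this equality, Lemma~\ref{ends} and (P2), which holds for $g$ as well.
\end{proof}

\section{Local quasiconformal extensions}

In this section we estimate the dilatation of extensions on regular pieces. The first lemma is \cite[Lemma~3.2]{AKLS} in iterated form, and we recall its proof. The bound does not depend on $n$.

\begin{lemma}\label{lift}
Let $B_j,\wt B_j$, $1\le j\le n$, be Blaschke products of degree at most $D$ that fix $0$ and whose critical values in $\D$ lie in $\D_\rho$, where $\rho<1$. Let $u_0,\dots,u_n$ be homeomorphisms of $\partial\D$ with $\wt B_j\circ u_j=u_{j-1}\circ B_j$. If $u_0$ has a $C$-quasiconformal extension to $\D$ fixing $0$, then $u_n$ has a $C'$-quasiconformal extension fixing $0$, where $C'=C'(C,D,\rho)$.
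\end{lemma}

\begin{proof}
Let $r=(1+\rho)/2$. The map $u_0$ has an extension that is a rotation on $\D_r$, with dilatation bounded in terms of $C$ and $r$. To see this, lift $u_0$ to the real line by $e^{2\pi iz}$. The Beurling--Ahlfors extension of the lift is a translation on $\{\operatorname{Im}z=1\}$. This gives an extension of $u_0$ that is a rotation on $\D_{e^{-2\pi}}$, and we conjugate it by a radial stretch.

Suppose that $u_{j-1}$ has an extension $\psi$ that is a rotation on $\D_r$. If $B_j$ has degree one, then $\wt B_j^{-1}\circ\psi\circ B_j$ is such an extension of $u_j$. Otherwise, lift $\psi$ to a map of annuli
\[
\D\sm B_j^{-1}(\D_r)\longrightarrow\D\sm\wt B_j^{-1}(\D_r)
\]
with the same dilatation and outer boundary values $u_j$. On the inner boundary it is a branch of $\wt B_j^{-1}(e^{i\theta}B_j)$. By the Schwarz lemma, both inner boundary curves surround $\ov{\D_r}$. The Blaschke products under consideration form a compact family, since an annulus of definite modulus separates their zeros, which include $0$, from $\partial\D$. We can therefore interpolate between this branch and the identity on $\D_r$ with dilatation at most some $C_0(D,\rho)$. By induction, the dilatation never exceeds the larger of $C_0$ and its initial value.
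\end{proof}

Let $I'\subset I$ be pieces such that $I$ is regular and $I'$ contains a wandering point. The pair $(I,I')$ is \textbf{$C$-controlled} if, for \emph{every} admissible $(g,h)$,
\begin{enumerate}
\item[(a)] $\wt K\cap\wt{I'}$ has diameter at most $C$ in the hyperbolic metric of $\wt I$;
\item[(b)] for each wandering $x\in I'$, some $C$-quasiconformal extension on $I$ sends $x$ to $\wt x$.
\end{enumerate}
Condition (a) applies to $f$ itself, since $(f,\mathrm{id})$ is admissible. Given (a), it suffices to check (b) for one $x$, at the cost of a larger constant. Indeed, the extension then sends any other wandering $y\in I'$ to within bounded distance of $\wt y$. This error is corrected by a map of bounded dilatation that is the identity on the boundary.

\begin{lemma}\label{control}
{\rm(1)} If a regular piece $I$ contains a wandering point, then $(I,I)$ is $C$-controlled for some $C$.

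{\rm(2)} Let $(I,I')$ be $C$-controlled, and let $F:P\to I$ be an iterate of degree at most $D$ with all critical values in $I'$. Then $(P,F^{-1}(I'))$ is $C'$-controlled, where $C'=C'(C,D)$.
\end{lemma}

\begin{proof}
(1) Fix a wandering $x\in I$ and an annulus $A\subset I\cap U$ with outer boundary $\partial I$. The annulus $h(A)$ has the same modulus and surrounds $\wt K\cap\wt I$, which gives (a). Uniformize $(I,x)$ and $(\wt I,\wt x)$ by $(\D,0)$. By reflection, $h$ becomes a univalent map from a fixed annulus $\{s<|z|<1/s\}$ into $\mathbb C\sm\{0\}$ that preserves the unit circle. Such maps form a compact family. So the boundary map is uniformly bi-Lipschitz, and its radial extension gives (b).

(2) All critical points in $U$ lie in $\Omega_0$, so the critical values of $F$ lie in $K\cap I'$. Those of the partner map $\wt P\to\wt I$ then lie in $\wt K\cap\wt{I'}$. A closed hyperbolic ball of radius $C$ contains this set. Its complement in $\wt I$ lifts to an annulus in $\wt P$ whose modulus is smaller by a factor of at most $D$. This gives (a), and Lemma~\ref{lift} with $n=1$ gives (b).
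\end{proof}

\section{Controlled pieces around a wandering critical point}

In this section we prove the following estimate.

\begin{proposition}\label{critical}
For every wandering critical point $c$ there are a constant $C$ and $C$-controlled pairs $(I,I')$, with $I$ arbitrarily deep, such that $c\in X(c)\cap I\subset I'$.
\end{proposition}

\subsection{The case of bounded degree}

We say that $c$ satisfies the \textbf{bounded degree condition} if some regular piece $Q$ has infinitely many pullbacks of uniformly bounded degree that meet the orbit of $c$. The landing domains $I$ of $c$ to these pullbacks are then arbitrarily deep, and they have bounded degree over $Q$ by (P4). By Lemma~\ref{control}, Proposition~\ref{critical} holds in this case with $I'=I$.

The next lemma is a standard escape argument; compare \cite[Lemmas~3.5 and~4.1]{GGP2}.

\begin{lemma}\label{escape}
If $X(c)$ contains a point that is not wandering, then $c$ satisfies the bounded degree condition.
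\end{lemma}

\begin{proof}
The set $X(c)$ meets a periodic component $E$, of period $q$ say. We take $E=E_\infty$ if possible. Put $A_j=P_{k+jq}(E)$, with $k$ such that $F=f^q:A_1\to A_0$ has no critical point other than the center of $E$. For $E=E_\infty$ we take $k=0$, as (P5) allows. By (P3), $F^{-1}(A_j)=A_{j+1}$.

The orbit of $c$ accumulates on $E$ without meeting it. So for infinitely many $j$ it contains a point $y\in A_j\sm A_{j+1}$, and then $F^i(y)\in A_{j-i}\sm A_{j-i+1}$ for $i\le j$. Hence $F^j$ maps the piece of depth $|A_{j+1}|$ containing $y$ conformally onto a piece $Q\subset A_0\sm A_1$ of depth $k+q$. Some $Q$ occurs infinitely often. It is regular by (P5) if $E=E_\infty$, and by (P6) otherwise.
\end{proof}

\subsection{The recurrent case}

In this subsection $c$ is \textbf{recurrent}, that is, $c\in X(f(c))$, and it fails the bounded degree condition. Put $X=X(c)$. The orbit of $c$ visits every piece meeting $X$ infinitely often. By Lemma~\ref{escape} all points of $X$ are wandering, and by (P6) all pieces meeting $X$ are regular. By (P2) there is $n_0$ such that a piece of depth at least $n_0$ that meets $X$ contains no critical point outside $X$.

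All pieces in this subsection meet $X$ and have depth at least $n_0$. An iterate $F:Q\to P$ between such pieces has its critical values in $X$. So (P3) gives, for a piece $P'\subset P$,
\begin{equation}\label{free}
X\cap P\subset P'\quad\Longrightarrow\quad F^{-1}(P')\text{ is a single piece, and it contains }X\cap Q.
\end{equation}
It follows that
\begin{equation}\label{split}
\text{no return domain of a piece $P$ contains }X\cap P.
\end{equation}
Otherwise, applying \eqref{free} repeatedly to that return would place $X\cap P$ in arbitrarily deep pieces. Then $X\cap P$ would be a single point, both wandering and periodic.

Let $r(P)$ be the least $j\ge1$ with $f^j(P)\cap P\ne\emptyset$. If an iterate maps $Q$ into $P$, then $r(Q)\ge r(P)$. Put $D=\delta^{3b+1}$.

\begin{lemma}\label{step}
Every piece $I\ni c$ has pullbacks $I_+'\Subset I_+\Subset I$ containing $c$ such that $X\cap I_+\subset I_+'$, the degree of $I_+$ is at most $D$, and $r(I_+)\ge2r(I)$.
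\end{lemma}

\begin{proof}
\textbf{Step 1. A piece with slow returns.}
Let $P$ be any piece. By \eqref{split}, the orbit of $c$ contains a point $y$ of one return domain of $P$ whose first return lies in another one. Pull the latter back to $y$. This gives a pullback $P^\sharp\subset P$ of degree at most $\delta^2$, and every return to $P^\sharp$ takes at least two returns to $P$. Apply this operation $b$ times, starting from $I$. We get a pullback $I^*\subset I$ of degree at most $\delta^{2b}$ such that every return to $I^*$ takes at least $2^b\ge b\ge2$ returns to $I$.

\smallskip\noindent
\textbf{Step 2. A piece with only one child.}
Let $R$ be the first return map to $I$. A \textbf{node} of generation $m$ is a piece in $I$ that meets $X$ and is mapped onto $I$ by $R^m$. Its \textbf{children} are the nodes of generation $m+1$ inside it. They are disjoint and cover the part of the orbit of $c$ in the node.

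Consider the nodes that are pullbacks of $I^*$ of degree at most $\delta$. They include $I^*$, and there are finitely many of them because the bounded degree condition fails. Let $Q$ be one of the largest generation, with its map $F:Q\to I^*$. We claim that some node $A\subset Q$, fewer than $b$ generations below $Q$, has only one child.

If not, $Q$ contains $2^b=\delta$ disjoint nodes $b$ generations below it. Since $F$ has fewer than $\delta$ critical points, one of these nodes, say $Q_1$, contains none. Choose a point $y\in Q_1$ in the orbit of $c$. Let $L$ be the return domain of $I^*$ containing $F(y)$, and let $Q_2$ be the component of $F^{-1}(L)$ containing $y$. By Step~1, $Q_2$ is at least $b$ generations below $Q$, so $Q_2\subset Q_1$. Hence $F:Q_2\to L$ is conformal, and $Q_2$ is a pullback of $I^*$ of degree at most $\delta$. This contradicts the choice of $Q$.

\smallskip\noindent
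\textbf{Step 3. Pulling back to $c$.}
Let $A'$ be the only child of $A$. It is regular, so $X\cap A\subset A'$. Let $G:I_+\to A$ be the map from the landing domain of $c$ to $A$, and put $I_+'=G^{-1}(A')$. By \eqref{free}, $I_+'$ is a piece containing $X\cap I_+$. Over $I$, the degree of $Q$ is at most $\delta^{2b+1}$. So that of $A$ is at most $\delta^{3b}$, and that of $I_+$ is at most $D$. Finally, an iterate maps $I_+$ into $I^*$, so $r(I_+)\ge r(I^*)\ge2r(I)$.
\end{proof}

Start from $I_0=P_{n_0}(c)$, and let $(I_n,I_n')$ be the pair that Lemma~\ref{step} gives for $I_{n-1}$. Write $r_n=r(I_n)$. For $n\ge1$ we have
\begin{equation}\label{nest}
I_{n+1}\subset I_n',\qquad |I_n'|-|I_n|\ge r_{n-1},\qquad |I_n|-|I_0|\le2Dr_n.
\end{equation}
For the inclusion, $I_{n+1}$ lies in a return domain of $I_n$, so by \eqref{split} it cannot contain $I_n'$. The first inequality holds because $I_n$ and $I_n'$ come from two different visits of $c$ to $I_{n-1}$. For the second, put $t=|I_n|-|I_{n-1}|$. Whenever $0\le jr_n<t$, the piece $f^{jr_n}(I_n)$ contains $I_n$, and hence $c$. Thus $D\ge2^{t/r_n}\ge t/r_n$. We sum these bounds using $r_n\ge2r_{n-1}$.

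\begin{covering}[Kahn and Lyubich \cite{KL}]
Let $0<\eta\le1$ and $D_0\ge1$. There is $\varepsilon=\varepsilon(\eta,D_0)>0$ with the following property. Let $\Lambda\subset\Lambda'\subset\Lambda''$ and $B\subset B'\subset B''$ be Jordan domains. Let $F:(\Lambda'',\Lambda',\Lambda)\to(B'',B',B)$ be a holomorphic branched covering between the respective domains, of degree at most $D_0$ on $\Lambda''$ and at most $D_1$ on $\Lambda'$. If
\[
0<\md(\Lambda''\sm\ov\Lambda)<\varepsilon\quad\text{and}\quad\md(B'\sm\ov B)>\eta\md(\Lambda''\sm\ov\Lambda),
\]
then $\md(B''\sm\ov B)<2\eta^{-1}D_1^2\md(\Lambda''\sm\ov\Lambda)$.
\end{covering}

For an admissible $(g,h)$ and pieces $Q\Subset P$, let $m(P,Q)$ be the modulus of the annulus between the partners $\wt Q\Subset\wt P$. Put $m_n=m(I_n,I_n')$.

\begin{lemma}\label{bounds}
The moduli $m_n$ have a positive lower bound independent of $n$ and of $(g,h)$.
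\end{lemma}

\begin{proof}
Fix $k$ with $2^k\ge4D$, and put
\[
D_1=D^{k+1}\delta^{2D},\qquad M=k+4\delta^2D_1^2,\qquad\varepsilon=\varepsilon\bigl(1/(2\delta),D^M\bigr).
\]
Each $m_n$ is at least the modulus of a thin collar of $\partial I_n$ in $U$. So $m_1,\dots,m_M$ have a lower bound independent of $(g,h)$. It therefore suffices to show that $m_n\ge\varepsilon$ whenever $n>M$ and $m_n=\min_{j\le n}m_j$.

Let $F:I_n\to I_{n-M}$ be the iterate between these pieces. Its degree is at most $D^M$. For $n-M\le j\le n-k$, let $B_j$ be the landing domain of $y=F(c)$ to $I_j$, so that $B_{n-M}=I_{n-M}$. Put $B=B_{n-k}$ and $B'=B_{n-k-1}$. Let $\Lambda\subset\Lambda'$ be the components of $F^{-1}(B)$ and $F^{-1}(B')$ containing $c$. We make three observations.

First, for $j<n-k$ the landing map $B_j\to I_j$ sends $y$ and its own critical values into $I_j'$. It sends $B_{j+1}$ to a piece of depth at least $|I_{j+1}|\ge|I_j'|$, and hence into $I_j'$. Therefore $m(B_j,B_{j+1})\ge m_j/\delta\ge m_n/\delta$. With Gr\"otzsch's inequality we get
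\begin{equation}\label{sum}
m(B',B)\ge m_n/\delta,\qquad m(I_{n-M},B)\ge(M-k)m_n/\delta=4\delta D_1^2m_n.
\end{equation}

Second, $I_n'$ is a pullback of $I_{n-k}$, and by \eqref{nest},
\[
|F(I_n')|\ge|I_0|+r_{n-1}\ge|I_0|+2Dr_{n-k}\ge|I_{n-k}|.
\]
So $F(I_n')$ is still a pullback of $I_{n-k}$. It contains $y$, and hence lies in $B$. Thus $I_n'\subset\Lambda$ and $0<m(I_n,\Lambda)\le m_n$.

Third, $F$ has degree at most $D_1$ on $\Lambda'$. Indeed, the first $|I_n|-|I_{n-k-1}|$ steps have degree at most $D^{k+1}$. By \eqref{nest}, at most $2Dr_{n-k-1}$ steps remain. The successive images of $\Lambda'$ are pullbacks of $I_{n-k-1}$, so any $r_{n-k-1}$ consecutive ones are disjoint. By (P4), the remaining steps have degree at most $\delta^{2D}$.

If $m_n<\varepsilon$, then the Covering Lemma applies to the partners of these pieces with $\eta=1/(2\delta)$. It gives $m(I_{n-M},B)<4\delta D_1^2m_n$, contrary to \eqref{sum}.
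\end{proof}

\begin{proof}[Proof of Proposition~\ref{critical} in the recurrent case]
We use the pairs $(I_n,I_n')$. Lemma~\ref{bounds} gives (a). For (b), uniformize the pieces of the chain $I_n\to I_{n-1}\to\dots\to I_1$ by $\D$, sending the successive images of $c$ to $0$. Do the same for the partners. In each $I_j$, the base point and the critical values lie in $X\cap I_j\subset I_j'$. By Lemma~\ref{bounds}, the resulting Blaschke products have their critical values in a fixed $\D_\rho$. Their degrees are at most $D$. Now apply Lemma~\ref{control}(1) to $I_1$, and then Lemma~\ref{lift}.
\end{proof}

\subsection{The general case}

The following lemma moves control from critical points to the orbits that approach them.

\begin{lemma}\label{transfer}
Let $Y\subset K$. Suppose that $X(Y)$ contains wandering critical points, and that Proposition~\ref{critical} holds for all of them with constant $C$. Let $\Sigma$ be a finite forward invariant set. Then there are $C'$-controlled pairs $(P,P')$, with $P$ arbitrarily deep, such that $P'\cap Y\ne\emptyset$ and $P\cap\Sigma=\emptyset$. The constant $C'$ depends only on $C$ and $d$.
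\end{lemma}

\begin{proof}
Among the wandering critical points in $X(Y)$, choose $c$ with $X(c)$ maximal under inclusion. Take a pair $(I,I')$ for $c$ from Proposition~\ref{critical}, so deep that:
\begin{itemize}
\item $I$ misses $\Sigma$, and $I$ misses $X(c')$ for every critical point $c'\in K$ with $c\notin X(c')$;
\item $P_{|I|}(c')$ misses $X(Y)$ for every wandering critical point $c'\notin X(Y)$.
\end{itemize}
Some $y\in Y$ has an orbit that enters $I'$, for the first time at $s\ge0$ say. Let $P$ be the component of $f^{-s}(I)$ containing $y$. It misses $\Sigma$.

Suppose that $f^j(P)$ contains a critical point $c'$ for some $j<s$. The orbit of $c'$ meets $I$, so $c\in X(c')$, and in particular $c'$ is wandering. The piece $f^j(P)$ meets $X(Y)$, so $c'\in X(Y)$. By maximality, $X(c')=X(c)$. Thus all critical values of $f^s:P\to I$ lie in $X(c)\cap I\subset I'$. By (P3), the preimage $P'$ of $I'$ in $P$ is connected, so it is the landing domain of $y$ to $I'$. Hence $f^s|_P$ has degree at most $\delta$, and Lemma~\ref{control}(2) applies.
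\end{proof}

\begin{proof}[Proof of Proposition~\ref{critical}]
We argue by induction on the number of critical points in $X(c)$. By the two cases already treated, we may assume that $c\notin X(f(c))$ and that the bounded degree condition fails. Then $X(c)$ consists of wandering points, and the pieces meeting it are regular.

The set $X(f(c))$ contains a critical point. Otherwise all deep pieces around $f(c)$ would map conformally onto pieces of a fixed depth, and the bounded degree condition would hold. The induction hypothesis applies to every critical point in $X(f(c))$. So Lemma~\ref{transfer} gives uniformly controlled, arbitrarily deep pairs $(P,P')$ with $f(c)\in P'$. Let $I$ be the component of $f^{-1}(P)$ containing $c$. When $P$ is deep, $f(c)$ is the only critical value of $f|_I$, and $X(c)\cap I=\{c\}$. Lemma~\ref{control}(2) completes the proof.
\end{proof}

\section{The global extension and quasiconformal rigidity}

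In this section we patch the local extensions together. Let $Z$ be the union of the orbits of the critical points in $K$ that are not wandering. It is a finite set of centers, and it contains all superattracting cycles. Take one constant in Proposition~\ref{critical} for all wandering critical points, and let $C$ be the resulting constant $C'$ of Lemma~\ref{transfer}. If there are no such points, put $C=1$. This constant depends only on $f$.

\begin{proof}[Proof of Theorem~\ref{qc}]
Fix an admissible $(g,h)$ and an integer $m\ge0$. Call a regular piece \textbf{good} if it has depth at least $m$, misses $f^{-m}(Z)$, and admits a $C$-quasiconformal extension. Let $Y$ be the set of points of $K$ that lie in no good piece. Since good pieces are regular, $Y$ is a compact union of components of $K$, and it misses the closure of every good piece. By Lemma~\ref{transfer}, $X(Y)$ contains no wandering critical point.

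Choose $k\ge m$ such that $\ov{P_k(c)}\cap X(Y)=\emptyset$ for every wandering critical point $c$, and each piece of depth $k$ contains at most one point of $Z$. For $n\ge k$, let $\mathcal R_n$ be the set of pieces of depth $n$ whose closures meet $Y$. Then
\begin{equation}\label{branch}
\text{for }P\in\mathcal R_n,\text{ the map }f^{n-k}|_P\text{ has at most one critical value, which lies in }Z.
\end{equation}

\noindent\textbf{Step 1. The set $Y\cap J(f)$ has measure zero.}
Only countably many points have finite orbit, so let $x\in Y\cap J(f)$ have infinite orbit. Its $\omega$-limit set is not contained in the finite set $Z\cup f^{-k}(\infty)$. Otherwise the orbit would converge to $\infty$ or to another cycle of point components. Such a cycle is repelling, by (P2) and the Schwarz lemma. But an orbit in $J(f)$ cannot converge to a repelling or parabolic cycle without landing on it.

Choose $y\in\omega(x)$ outside that finite set, and a round disk $\Delta\subset P_k\sm Z$ centered at $y$, where $P_k$ is the piece of depth $k$ containing $y$. For infinitely many $j$, the point $f^j(x)$ lies in the concentric disk $\frac12\Delta$. By \eqref{branch}, $f^j$ then has a univalent inverse branch $\psi_j$ on $\Delta$ with $\psi_j(f^j(x))=x$. The disk $\frac12\Delta$ meets $U$. By Koebe's theorem, the sets $\psi_j(\frac12\Delta)$ are comparable to round disks, and a definite proportion of each lies in $U$. They shrink to $x$, for otherwise infinitely many iterates would map a fixed neighborhood of $x\in J(f)$ into $\Delta$. So $x$ is not a density point of $J(f)$.

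\smallskip\noindent\textbf{Step 2. Patching.}
By Lemma~\ref{partner}, we can choose an extension $\phi_Q$ on each piece $Q$ of depth $k$. If $Q$ contains a point $z\in Z$, we adjust $\phi_Q$ inside $Q$ so that it sends $z$ to $\wt z$ and is conformal near $z$. We need no estimate for these finitely many maps.

Let $P\in\mathcal R_n$ and $Q=f^{n-k}(P)$. By \eqref{branch}, the maps $f^{n-k}:P\to Q$ and $g^{n-k}:\wt P\to\wt Q$ are branched at most over $z$ and $\wt z$, and they have the same degree. Hence $\phi_Q$ lifts to a map $P\to\wt P$ with the same dilatation. The lift that agrees with $h$ at one point of $\partial P$ agrees with it on all of $\partial P$. We use this extension on $P$.

The closures of the other pieces of depth $n$ meet $K$ in a compact subset of $K\sm Y$. Cover it by finitely many good pieces, and use $C$-quasiconformal extensions on them. Among these pieces and those of $\mathcal R_n$, keep the maximal ones. They are disjoint, include all of $\mathcal R_n$, and cover $K$ up to a subset of $f^{-n}(\infty)$. By Lemma~\ref{partner}, their extensions fit together with $h$ on the complement to give a homeomorphism $H_n$ of $\Chat$. Analytic arcs and points are removable, so $H_n$ is quasiconformal, with dilatation bounded independently of $n$. Moreover $H_n=h$ on $\Omega_m$.

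\smallskip\noindent\textbf{Step 3. Passing to the limit.}
A subsequence of $(H_n)$ converges to a quasiconformal homeomorphism $G_m$, equal to $h$ on $\Omega_m$. A point outside $Y$ lies in $U$ or in a good piece. So it has a neighborhood that misses the pieces of $\mathcal R_n$ for all large $n$, and $G_m$ is $C$-quasiconformal there.

Next let $E\subset Y$ be a disk. On a compact subset of its interior, the iterates of $f$ converge uniformly to a cycle in $Z$, near which the maps $\phi_Q$ are conformal. So $H_n$ is conformal on that subset for large $n$, and $G_m$ is conformal in the interior of $E$. This applies to every disk with center in $f^{-m}(Z)$. The rest of $Y$ has measure zero by Step~1. Hence $G_m$ is $C$-quasiconformal on $\Chat$.

Now let $m\to\infty$. A subsequence of $(G_m)$ converges to a $C$-quasiconformal homeomorphism $H$ that equals $h$ on $U$ and is conformal in the interior of every disk. By continuity, $H\circ f=g\circ H$ on $\ov U$. In the interior of a disk both sides are holomorphic, omit $V$, and have the same boundary values. By the maximum principle they agree there too.
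\end{proof}

\section{Invariant line fields and conformal rigidity}

It remains to use the fact that the constant in Theorem~\ref{qc} is independent of $g$.

\begin{proof}[Proof of Theorem~\ref{lf}]
Suppose that $\mu$ is $f$-invariant and supported on $J(f)$, with $\|\mu\|_\infty=1$. For $0<t<1$, let $H_t$ be a quasiconformal homeomorphism with Beltrami coefficient $t\mu$. Then $g_t=H_t\circ f\circ H_t^{-1}$ is rational. The conditions defining a simple parabolic map are preserved by quasiconformal conjugacy, and $H_t$ is conformal on $F(f)$. So $(g_t,H_t|_U)$ is admissible.

Theorem~\ref{qc} gives a $C$-quasiconformal extension of $H_t|_U$ that is conformal on $F(f)$. It agrees with $H_t$ on $\ov U$ by continuity, and on every disk by the maximum principle. Thus $(1+t)/(1-t)\le C$ for all $t<1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ be the extension of $h$ given by Theorem~\ref{qc}. Its Beltrami coefficient is $f$-invariant and supported on $J(f)$, so it vanishes by Theorem~\ref{lf}. Hence $H$ is a M\"obius transformation conjugating $f$ to $g$.
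\end{proof}

\end{document}
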